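\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Abelian models for group shifts of completely positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\Z^2$ group shift of completely positive entropy is
topologically conjugate to an abelian group shift. The corresponding statement
fails for $\Z^d$ whenever $d\geq3$, even if one restricts the action to a
subgroup of finite index and asks only for a retract. It also fails for $\Z^2$
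if completely positive entropy is replaced by mixing.
\end{abstract}

\maketitle

\section{Introduction and main results}

The structure of one-dimensional group shifts was determined by Kitchens in
1987~\cite{K}. A $\Z^d$ \emph{group shift} is a compact metrizable
zero-dimensional group with an expansive action of $\Z^d$ by automorphisms. Up to
isomorphism, it is a closed shift-invariant subgroup of $H^{\Z^d}$ for a finite
group $H$. Kitchens showed that a transitive $\Z$ group shift is topologically
conjugate to a full shift, so its dynamics does not reveal whether the group is
abelian.

Boyle and Schraudner asked whether, for $d>1$, every group shift is topologically
conjugate to an abelian one (see~\cite{BS} and~\cite[Section~17]{B}). For $d=1$,
transitivity is equivalent to completely positive entropy of the Haar measure. We
settle the question for group shifts of completely positive entropy in every
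dimension, and the answer depends on the dimension.

\begin{theorem}\label{t:two}
Every $\Z^2$ group shift of completely positive entropy is topologically
conjugate to an abelian group shift.
\end{theorem}

\begin{theorem}\label{t:three}
For every $d\geq3$ there is a $\Z^d$ group shift $X$ of completely positive
entropy, nilpotent of class $2$, that is not topologically conjugate to an abelian
group shift. Moreover, if $\Lambda\leq\Z^d$ has finite index and $Y$ is an abelian
$\Lambda$ group shift, then the identity of $X$ is not a composition
$X\to Y\to X$ of continuous $\Lambda$-equivariant maps.
\end{theorem}

The conjugacy in Theorem~\ref{t:two} commutes with all of $\Z^2$, and no auxiliary
full shift is added. The hypothesis on entropy cannot be replaced by mixing.

\begin{theorem}\label{t:mixing}
There is a mixing $\Z^2$ group shift that is not topologically conjugate to an
abelian group shift.
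\end{theorem}

The closest earlier work is~\cite{BS}. It is shown there that every group shift
factors topologically onto a full shift of the same entropy, and that an abelian
group shift of completely positive entropy is weakly algebraically equivalent to a
full group shift but need not be conjugate to a full shift.

The proof of Theorem~\ref{t:two} turns primitive torsors into commutative
extensions, as is done for abelian varieties in~\cite[Chapter~VII]{Se}. The example
in Theorem~\ref{t:three} is a lattice version of the Chern--Simons form $a\,da$ and
of the semion braiding on $\Z/2$ (see~\cite{JS}). The obstruction is analogous to
the vanishing of the $k$-invariants of a connected commutative topological
monoid~\cite{DT}. We detect it by a conserved flux, in the spirit of Pivato's
invariants of defects~\cite{P}. No homotopy theory is needed in the proofs.

Section~\ref{s:shifts} decomposes a group shift into layers, and
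Section~\ref{s:torsors} sets up the homological algebra of torsors. In
Section~\ref{s:two} we merge the layers one at a time and obtain
Theorem~\ref{t:two}. Section~\ref{s:examples}, which can be read independently,
contains the proofs of Theorems~\ref{t:three} and~\ref{t:mixing}.

\section{Group shifts and homoclinic points}\label{s:shifts}

\subsection{Standard facts}
A \emph{subgroup shift} is a closed invariant subgroup, and $h$ denotes
topological entropy. We use the following facts~\cite{KS,LSW,Sch}. A group shift
$X$ is a shift of finite type, its subgroup shifts satisfy the descending chain
condition, and its Haar measure has entropy $h(X)$. If $N$ is a normal subgroup
shift, then $X/N$ is a group shift and $h(X)=h(N)+h(X/N)$. The dual $\widehat A$ of
an abelian group shift $A$ is a finitely generated $\Z[\Z^d]$-module of finite
exponent. Finally, the quotient map of a free action of a profinite group on a
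profinite space has a continuous section~\cite[Section~5.6]{RZ}. Sections are not
assumed to be equivariant unless we say so.

\begin{definition}
A point $x$ of a group shift $X$ is \emph{homoclinic} if $gx$ tends to the identity
$e$ as $g\to\infty$ in $\Z^d$, that is, if $x$ has finite support. These points form
a normal subgroup $\Delta(X)$. We call $X$ \emph{controllable} if $\Delta(X)$ is
dense.
\end{definition}

Quotients of controllable group shifts are controllable. For the first part of the
next lemma, compare~\cite[Section~2]{BS}.

\begin{lemma}\label{l:basic}
\leavevmode
\begin{enumerate}
\item A group shift of completely positive entropy is controllable.
\item A controllable abelian group shift $N$ of exponent $m$ is a quotient of a
full group shift $((\Z/m)^k)^{\Z^d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the group of patterns of $X$ on a cube of side $n$. The patterns that
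are trivial on a boundary collar of fixed width form a subgroup of index
$\exp O(n^{d-1})$. Since $X$ has finite type, they extend to homoclinic points if
the collar is wide enough. Hence $h(\overline{\Delta(X)})=h(X)$. The factor
$X/\overline{\Delta(X)}$ has zero entropy and is therefore trivial.

(2) Let $R_m=(\Z/m)[\Z^d]$. A homoclinic point $x$ is determined by the module
homomorphism $\widehat N\to R_m$, $\chi\mapsto\sum_g\chi(gx)g$. Since
$\Hom_{R_m}(\widehat N,R_m)$ is Noetherian, $\Delta(N)$ is generated by the
translates of finitely many points $x_1,\dots,x_k$. The homomorphism
$(c_{i,g})\mapsto\sum c_{i,g}\,gx_i$ has closed image containing $\Delta(N)$.
\end{proof}

\subsection{Layers}

\begin{lemma}\label{l:tower}
For every controllable group shift $X$ there is a chain of quotients
\begin{equation}\label{e:tower}
 X=X_\ell\to X_{\ell-1}\to\dots\to X_0=1
\end{equation}
in which each kernel is either a controllable elementary abelian $p$-group shift or
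a full group shift $S^{\Z^d}$ over a finite perfect group $S$.
\end{lemma}

\begin{proof}
Let $X\neq1$, and let $N$ be a minimal nontrivial controllable normal subgroup
shift. We show that $N$ has one of the two forms and that $h(N)\geq\log2$. The
lemma then follows by passing to $X/N$ and repeating. By minimality,
$\Delta(N_0)=1$ for every proper subgroup shift $N_0$ of $N$ that is normal in $X$.

Suppose that $N$ is abelian, and let $p$ be a prime dividing its exponent. The
subgroup $pN$ is proper and controllable, so it is trivial. As in the previous
proof, a nonzero homoclinic point gives a nonzero homomorphism
$\widehat N\to\F_p[\Z^d]$. Thus $\widehat N$ contains a free
$\F_p[\Z^d]$-submodule of rank one, and $h(N)\geq\log p$.

Otherwise the controllable subgroup $\overline{[N,N]}$ equals $N$, so the symbols
occurring in $N$ form a nontrivial finite perfect group. Let $H$ be the quotient of
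this group by the intersection of its maximal normal subgroups. The kernel $N_0$ of
$N\to H^{\Z^d}$ is proper in $N$ and normal in $X$. Since
$[N_0,\Delta(N)]\leq\Delta(N_0)=1$, it is central in $N$.

The image $N/N_0$ is a closed subdirect product of nonabelian finite simple groups.
It is therefore a product of diagonal subgroups, one for each class of an invariant
partition of the simple factors. The classes are finite because $N/N_0$ is
controllable. So $\Z^d$ permutes them freely with finitely many orbits, and
$N/N_0\cong S^{\Z^d}$ with $S\neq1$ finite and perfect.

If $x,y\in N$ map into the copy of $S$ at the origin, then $gx$ and $gy$ approach
the central subgroup $N_0$ as $g\to\infty$, so $[x,y]$ is homoclinic. These
commutators generate a subgroup $\widetilde S\leq\Delta(N)$. Since
$\Delta(N_0)=1$, it maps isomorphically onto $S$, and its distinct translates
commute. Their products define a continuous homomorphic section $S^{\Z^d}\to N$.
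Hence the abelian group $N_0$ is a direct factor of $N=\overline{[N,N]}$, and
$N_0=1$.
\end{proof}

\section{Torsors and modules over $\Z[\Z^2]$}\label{s:torsors}

In this section and the next, $G=\Z^2$, written multiplicatively, and $R=\Z[G]$. An
unadorned tensor product is taken over $\Z$ and carries the diagonal action. An
$R$-module is called \emph{torsion-free} if it is so as an abelian group, and a
submodule is \emph{pure} if the quotient is torsion-free.

A \emph{space} is a compact metrizable zero-dimensional $G$-space. For a space $B$,
let $C(B)$ be the $R$-module of continuous functions $B\to\Z$, so that
$C(B\times B')=C(B)\otimes C(B')$. If $B$ is a group shift, then
$C(B)=\Z\oplus I(B)$, where $I(B)$ consists of the functions vanishing at $e$.

\subsection{Torsors}
Let $A$ be an abelian group shift. An \emph{$A$-torsor} over a space $B$ is a
continuous equivariant surjection of spaces $E\to B$, together with a continuous
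action of $A$ on $E$ that is compatible with $G$ and simply transitive on each
fiber. A continuous section identifies $E$ with $A\times B$, with the action
\begin{equation}\label{e:action}
 g(\alpha,x)=(g\alpha+a_g(gx),\,gx),
\end{equation}
where $g\mapsto a_g$ is a cocycle with values in the group $C(B,A)$ of continuous
functions. Thus torsors are classified by
\[
 T(B,A)=H^1(G,C(B,A)).
\]
For a torsion-free module $W$, put
$W\langle A\rangle=\Hom_\Z(\widehat A,W\otimes\Q/\Z)$. Then
$C(B)\langle A\rangle=C(B,A)$.

\begin{definition}
An abelian group shift $A$ is \emph{admissible} if $\widehat A$ has no nonzero
finite submodule.
\end{definition}

Controllable abelian group shifts are admissible, and so are abelian extensions of
admissible group shifts by admissible ones.

\begin{lemma}\label{l:classify}
Let $A$ be admissible, and let $K=\Ext^2_R(\widehat A,R)$.
\begin{enumerate}
\item There is an isomorphism $H^1(G,W\langle A\rangle)\cong K\otimes_RW$, natural
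in the torsion-free module $W$. In particular, $T(B,A)\cong K\otimes_RC(B)$.
\item If $0\to A\to A'\to N\to0$ is an exact sequence of abelian group shifts, then
$T(B,A')\to T(B,N)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W\otimes\Q/\Z$ is divisible and $\widehat A$ has finite exponent,
\[
 H^i(G,W\langle A\rangle)=\Ext^i_R(\widehat A,W\otimes\Q/\Z)
 =\Ext^{i+1}_R(\widehat A,W).
\]
The ring $R$ is regular of dimension $3$, and its maximal ideals have finite index.
So $\widehat A$ has positive depth at each maximal ideal of its support. By the
Auslander--Buchsbaum formula, it has a resolution of length at most $2$ by finitely
generated projective modules. This gives (1). It also gives $H^2(G,C(B,A))=0$,
which implies (2).
\end{proof}

\subsection{Tame modules}

\begin{definition}
An $R$-module is \emph{subflat} if it embeds as a pure submodule in a flat
$R$-module. It is \emph{tame} if it has a finite filtration with subflat quotients.
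\end{definition}

\begin{lemma}\label{l:tor}
Let $K$ be any $R$-module and $V$ a torsion-free one.
\begin{enumerate}
\item If $W$ is flat, subflat or tame, then so is $W\otimes V$.
\item If $W$ is tame, then $\Tor_2^R(K,W)=0$.
\item If $W$ and $W'$ are tame, then $\Tor_1^R(K,W\otimes W')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal action on $R\otimes V$ is isomorphic to the action on the first factor
alone, so $R\otimes V$ is flat. Flat modules are direct limits of free ones, and
(1) follows. Tensoring the Koszul resolution $0\to R\to R^2\to R\to\Z\to0$ with $V$
shows that every torsion-free module has flat dimension at most $2$.

For (2) and (3) we may assume that $W$ is pure in a flat module $P$. Then
$\Tor_2^R(K,W)=\Tor_3^R(K,P/W)=0$. By (1) and (2), also
\[
 \Tor_1^R(K,W\otimes W')=\Tor_2^R(K,(P/W)\otimes W')=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:tame}
Let $N$ be one of the kernels in~\eqref{e:tower}. Then $I(N)$ is subflat. The
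modules $I(X_j)$ and $I(X)/I(X_j)$ are tame for all $j$.
\end{lemma}

\begin{proof}
For a full group shift $F$ and $x\in\Delta(F)\setminus\{e\}$, let $\chi_x$ be the
indicator function of the set of points that agree with $x$ on its support. These
functions form a $\Z$-basis of $I(F)$ that $G$ permutes freely, so $I(F)$ is free
over $R$. By Lemma~\ref{l:basic}, $N$ is a quotient of some $F$, and then $I(N)$ is
pure in $I(F)$.

Let $N$ be the kernel of $q\colon X_j\to X_{j-1}$. Sending $\varphi$ to the function
$\varphi(nx)-\varphi(x)$ embeds $C(X_j)/C(X_{j-1})$ in the subflat module
$I(N)\otimes C(X_j)$. The image is pure: if this function is divisible by $k$, then
so is $\varphi-\varphi\circ s\circ q$, where $s$ is a continuous section of $q$.
Hence each $C(X_j)/C(X_{j-1})$ is subflat, and the second assertion follows.
\end{proof}

\section{In dimension two, completely positive entropy gives an abelian model}
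\label{s:two}

\subsection{Primitive torsors}
Throughout this subsection we fix a chain~\eqref{e:tower} and an admissible group
shift $A$. The module $K$ is the one in Lemma~\ref{l:classify}.

\begin{definition}
Let $B$ be a group shift, and let $m,p_1,p_2\colon B\times B\to B$ be the
multiplication and the two projections. A class $\kappa\in T(B,A)$ is
\emph{primitive} if $m^*\kappa=p_1^*\kappa+p_2^*\kappa$.
\end{definition}

A primitive class restricts to zero at $e$, so it lies in $K\otimes_RI(B)$.

\begin{lemma}\label{l:primitive}
A class $\kappa\in T(X_j,A)$ whose pullback to $X$ vanishes is primitive.
\end{lemma}

\begin{proof}
The class $\kappa$ restricts to zero at $e$. Hence
$m^*\kappa-p_1^*\kappa-p_2^*\kappa$ lies in the direct summand
$K\otimes_R(I(X_j)\otimes I(X_j))$, and its image in
$K\otimes_R(I(X)\otimes I(X))$ is zero. The cokernel of
$I(X_j)\otimes I(X_j)\to I(X)\otimes I(X)$ has a filtration with quotients
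$Q\otimes I(X_j)$ and $I(X)\otimes Q$, where $Q=I(X)/I(X_j)$. By
Lemmas~\ref{l:tor} and~\ref{l:tame}, $\Tor_1^R(K,-)$ vanishes on this cokernel. So
the map stays injective after tensoring with $K$.
\end{proof}

\begin{lemma}\label{l:realize}
Let $N$ be an abelian kernel in~\eqref{e:tower}, and let $\kappa\in T(N,A)$ be
primitive. There is an exact sequence of abelian group shifts
$0\to A\to A'\to N\to0$ in which the torsor $A'\to N$ has class $\kappa$.
\end{lemma}

\begin{proof}
Write $I=I(N)$. Define $\delta\colon I\to I^{\otimes2}$ and
$\partial\colon I^{\otimes2}\to I^{\otimes3}\oplus I^{\otimes2}$ by
\begin{align*}
 \delta\varphi&=\varphi(x)+\varphi(y)-\varphi(x+y),\\
 \partial b&=\bigl(b(y,z)-b(x+y,z)+b(x,y+z)-b(x,y),\ b(x,y)-b(y,x)\bigr).
\end{align*}
Then $\partial\delta=0$. Let $W$ be the kernel of $\partial$ and $U(N)$ its
cokernel. We claim that $U(N)$ is subflat.

First, it is torsion-free. Suppose that $\partial b=kc$ with $k\geq1$. Modulo $\Z$,
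the function $b/k$ is a symmetric $2$-cocycle on a finite quotient of $N$. It is a
coboundary because $\Q/\Z$ is divisible. So $b'=b/k-\delta\varphi$ is
integer-valued for some $\varphi\in I\otimes\Q$, and $c=\partial b'$.

By Lemma~\ref{l:basic}, $N$ is a quotient of a full group shift $F$ over an
$\F_p$-vector space. The quotient map has a continuous additive section, since the
duals are vector spaces. Thus $U(N)$ is a submodule of $U(F)$ and a direct summand
of it as an abelian group.

For $g\in G$, setting the coordinate at $g$ to zero induces an idempotent
$\varepsilon_g$ on $U(F)$. These idempotents commute. Each element of $U(F)$ is
fixed by all but finitely many of them and is killed by a finite product of them.
Therefore $U(F)=\bigoplus_DU_D$, where $D$ runs over the nonempty finite subsets of
$G$, and $\varepsilon_g$ acts on $U_D$ as $0$ for $g\in D$ and as $1$ otherwise.
The group $G$ permutes these subsets freely, and the $U_D$ are torsion-free by the
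argument above. Hence $U(F)$ is flat, which proves the claim.

By Lemma~\ref{l:tor}, both $\Tor_2^R(K,U(N))$ and
$\Tor_1^R(K,I^{\otimes3}\oplus I^{\otimes2})$ vanish. So
$\Tor_1^R(K,\operatorname{im}\partial)=0$, and
$K\otimes_RW\to K\otimes_RI^{\otimes2}$ is injective. Primitivity says that
$\delta\kappa=0$ in $K\otimes_RI^{\otimes2}$. Hence $\delta\kappa=0$ in
$K\otimes_RW=H^1(G,W\langle A\rangle)$.

Represent $\kappa$ by a cocycle $a_g\in I\langle A\rangle$. We have shown that
$\delta a_g=gb-b$ for some $b\in W\langle A\rangle$, and $b$ is a continuous
normalized symmetric $2$-cocycle $N\times N\to A$. Let $A'$ be $A\times N$ with the
abelian group law
\[
 (\alpha,x)+(\alpha',y)=(\alpha+\alpha'+b(x,y),\,x+y).
\]
The equation $\delta a_g=gb-b$ says that~\eqref{e:action} is an action by
automorphisms of $A'$. It is expansive because the actions on $A$ and $N$ are.
\end{proof}

\begin{lemma}\label{l:descent}
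Suppose that the kernel $N$ of $q\colon X_j\to X_{j-1}$ is abelian. If
$\nu\in T(X_j,A)$ satisfies $m^*\nu=p_2^*\nu$ on $N\times X_j$, then
$\nu\in q^*T(X_{j-1},A)$.
\end{lemma}

\begin{proof}
Let $C^i=I(N)^{\otimes i}\otimes C(X_j)$ be the module of normalized continuous
$i$-cochains of $N$ with coefficients in $C(X_j)$. Since
$X_j\cong N\times X_{j-1}$ as an $N$-space, the complex of $R$-modules
\[
 0\to C(X_{j-1})\to C^0\to C^1\to C^2\to\cdots
\]
is exact. Let $Z^i\leq C^i$ be the module of cocycles. The module $Z^3$ is pure in
$C^3$, hence subflat. By Lemma~\ref{l:tor}, $\Tor_2^R(K,Z^3)=0$ and
$\Tor_1^R(K,C^2)=0$. It follows that $\Tor_1^R(K,Z^2)=0$, so
$K\otimes_RZ^1\to K\otimes_RC^1$ is injective. By hypothesis,
$\nu\in K\otimes_RC^0$ maps to zero in $K\otimes_RC^1$, hence in $K\otimes_RZ^1$.
Since $Z^1=C^0/C(X_{j-1})$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:perfect}
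If $N=S^G$ with $S$ perfect, then every primitive $\kappa\in T(N,A)$ is zero.
\end{lemma}

\begin{proof}
For $x\in\Delta(N)$, the map $I(N)\to R$, $\varphi\mapsto\sum_g\varphi(gx)g$, is
$R$-linear. Tensored with $K$, it sends $\kappa$ to an element $\kappa(x)\in K$.
Evaluating the primitivity relation in the same way at
$(x,y)\in\Delta(N\times N)$ gives $\kappa(xy)=\kappa(x)+\kappa(y)$. The group
$\Delta(N)$ is perfect, so $\kappa(x)=0$ for all $x$.

Suppose that $\kappa\neq0$, and write $\kappa=\sum k_i\otimes\chi_{x_i}$ with
$k_i\neq0$ and the $x_i$ in distinct $G$-orbits. If $x_i$ has a support of least
size among these points, then $\kappa(x_i)=k_i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:two}}

\begin{proof}[Proof of Theorem~\ref{t:two}]
By Lemmas~\ref{l:basic} and~\ref{l:tower}, $X$ has a chain~\eqref{e:tower}. We show
by downward induction on $j$ that $X\to X_j$ can be given the structure of a torsor
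under an admissible group shift $A_j$. For $j=\ell$, take $A_\ell=0$. The case
$j=0$ proves the theorem, since the orbit map $A_0\to X$ of the fixed point $e$ is
then a conjugacy.

Assume the statement for some $j\geq1$. Write $A=A_j$ and $B=X_{j-1}$, and let $N$
be the kernel of $q\colon X_j\to B$. Let $\kappa\in T(X_j,A)$ be the class of
$X\to X_j$. A torsor becomes trivial when pulled back to its own total space, so
$\kappa$ is primitive by Lemma~\ref{l:primitive}.

\textbf{Case 1: $N$ is abelian.}
Let $A'$ be the extension that Lemma~\ref{l:realize} provides for $\kappa|_N$. It
is admissible. Left multiplication makes $X_j$ an $N$-torsor over $B$. By
Lemma~\ref{l:classify}(2), this torsor is $E/A$ for some $A'$-torsor $E$ over $B$.

Let $\kappa'\in T(X_j,A)$ be the class of $E\to X_j$. The action $A'\times E\to E$
covers the multiplication $N\times X_j\to X_j$ and is compatible with the addition
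$A\times A\to A$. Hence, on $N\times X_j$,
\[
 m^*\kappa'=p_1^*(\kappa|_N)+p_2^*\kappa'.
\]
By primitivity, the same equation holds with $\kappa$ in place of $\kappa'$.
Lemma~\ref{l:descent} gives $\kappa-\kappa'=q^*\lambda$, where $\lambda$ is the
class of some $A$-torsor $L$ over $B$.

Let $E'$ be the quotient of $E\times_BL$ by the antidiagonal action of $A$. It is
an $A'$-torsor over $B$. As an $A$-torsor over $X_j$, it has class
$\kappa'+q^*\lambda=\kappa$. So $E'\cong X$ over $X_j$, and we take $A_{j-1}=A'$.

\textbf{Case 2: $N=S^G$ with $S$ perfect.}
A continuous section of $q$ gives a continuous map $r\colon X_j\to N$ with
$r(nx)=nr(x)$ for $n\in N$. Define $r'\colon X_j\to N$ by letting the coordinate of
$r'(x)$ at $g$ be the coordinate of $r(g^{-1}x)$ at the origin. Then $r'$ has the
same property and is $G$-equivariant. So $s(q(x))=r'(x)^{-1}x$ defines an
equivariant continuous section of $q$.

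Identify $N\times B$ with $X_j$ by $(n,y)\mapsto ns(y)$. By primitivity and
Lemma~\ref{l:perfect}, the class $\kappa$ becomes
\[
 p_1^*(\kappa|_N)+p_2^*s^*\kappa=p_2^*s^*\kappa.
\]
Thus $X\cong S^G\times L$ over $B$, where $L$ is an $A$-torsor over $B$. Identify
the set $S$ with $\Z/|S|$, and take $A_{j-1}=(\Z/|S|)^G\times A$.
\end{proof}

\section{Group shifts with no commutative multiplication}\label{s:examples}

\begin{definition}
A \emph{commutative multiplication} on a group shift $X$ is a continuous map
$\mu\colon X\times X\to X$ with $\mu(x,y)=\mu(y,x)$ and $\mu(x,e)=x$.
Associativity is not required.
\end{definition}

Suppose that $i\colon X\to Y$ and $\rho\colon Y\to X$ are continuous and
$\Lambda$-equivariant, that $\rho i$ is the identity, and that $Y$ is an abelian
$\Lambda$ group shift. Then
\begin{equation}\label{e:mu}
 \mu(x,y)=\rho\bigl(i(x)+i(y)-i(e)\bigr)
\end{equation}
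is a $\Lambda$-equivariant commutative multiplication. We construct group shifts on
which no such multiplication exists.

\subsection{A group shift on $\Z^3$}
For $f\colon\Z^3\to\Z/4$, let $(\sigma_if)(n)=f(n+e_i)$. Let
$\Omega=\bigoplus\Omega^k$ be the algebra of cubical cochains with coefficients in
$\Z/4$. It is generated by these functions and by $dx_1,dx_2,dx_3$, subject to
\[
 dx_i\,f=(\sigma_if)\,dx_i,\qquad dx_i\,dx_j=-dx_j\,dx_i,\qquad dx_i\,dx_i=0.
\]
The differential $d(f\,dx_J)=\sum_i(\sigma_if-f)\,dx_i\,dx_J$ satisfies $d^2=0$ and
the graded Leibniz rule. Closed forms of positive degree are exact, both modulo $4$
and modulo $2$. Put
\[
 P=\{a\in\Omega^1\mid da\in2\Omega^2\},\qquad
 X=\{(a,z)\in P\times\Omega^2\mid dz=a\,da\}.
\]
Thus $X$ is a subshift over the alphabet $(\Z/4)^6$.

For $a,a'\in P$, write $a'=\sum a'_i\,dx_i$ and $da=b=\sum b_i\,dx_j\,dx_k$, where
$(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$. Define
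\[
 \theta=a'_1+\sigma_1a'_2+\sigma_1\sigma_2a'_3,\qquad
 \omega=\sum(b_i\cdot\sigma_j\sigma_ka'_i)\,dx_j\,dx_k,
\]
\[
 \beta(a,a')=-aa'+\theta b-\omega.
\]
The last two terms play the role of Steenrod's cup-$1$ product~\cite{St}.

Let $\sigma=\sigma_1\sigma_2\sigma_3$. If $a'\equiv df$ modulo $2$, then
$\theta\equiv\sigma f-f$, so $d\theta\equiv\sigma a'-a'$. Since $b$ is closed and
divisible by $2$, we have
\[
 d(-aa')=-ba'+a\,da',\qquad d(\theta b)=(\sigma a')b-a'b,\qquad
 d\omega=(\sigma a')b-ba'.
\]
Using $b=-b$, we obtain $d\beta(a,a')=a\,da'+a'\,da$. As $\beta$ is a biadditive
block map, the law
\begin{equation}\label{e:law}
 (a,z)(a',z')=(a+a',\,z+z'+\beta(a,a'))
\end{equation}
makes $X$ a group shift, with identity $(0,0)$. The elements $(0,z)$ are central
and include all commutators.

If $a\in P$ and $a\equiv df$ modulo $2$, then $a\,da=df\,da=d(f\,da)$. Therefore
\begin{equation}\label{e:closed}
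 (a,z)\in X\quad\Longleftrightarrow\quad z-f\,da\ \text{ is closed}.
\end{equation}
Consequently $(f,c,\eta)\mapsto(df+2c,\ 2f\,dc+d\eta)$ is a block map from the full
shift $\Omega^0\times\Omega^1\times\Omega^1$ onto $X$. Under the uniform Bernoulli
measure, $a$ is Haar distributed on $P$, and $z$ is conditionally uniform on the
fiber over $a$. So the Haar measure of $X$ is a factor of a Bernoulli measure and
has completely positive entropy.

\subsection{The flux}
Call $x=(a,z)\in X$ \emph{tubular} if it is supported in $D\times\Z$ for a finite
square $D\subset\Z^2$. In that case $a\equiv df$ modulo $2$ for a function $f$
vanishing outside $D\times\Z$, and $f$ is unique modulo $2$.

\begin{definition}
The \emph{flux} $\Phi(x)\in\Z/4$ of a tubular point is the sum of the
$dx_1dx_2$-coefficients of $z-f\,da$ over a horizontal plane $\Z^2\times\{t\}$.
\end{definition}

By~\eqref{e:closed}, the flux does not depend on $t$. It is determined by the
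restriction of $x$ to any one horizontal plane. Also
$\Phi(xc)=\Phi(x)+\Phi(c)$ whenever $x$ and $c=(0,z')$ are tubular.

We write $[\,\cdot\,]$ for the indicator function of a condition. For
$f\colon\Z^3\to\{0,1\}$, let
\[
 a_f=\sum_i[\sigma_if\neq f]\,dx_i,\qquad x_f=(a_f,\ f\,da_f).
\]
Then $x_f\in X$ by~\eqref{e:closed}, and $x_f$ vanishes at $n$ if $f$ is constant
on $n+\{0,1\}^3$. For $i=1,2$, both $f=[n_i>0]$ and $f=[n_i\leq0]$ give the point
\[
 w_i=([n_i=0]\,dx_i,\ 0).
\]
By~\eqref{e:law},
\begin{equation}\label{e:comm}
 w_1w_2(w_2w_1)^{-1}=(0,\ 2[n_1=n_2=0]\,dx_1dx_2).
\end{equation}
This point has flux $2$. In particular, $X$ has nilpotency class exactly $2$.

\begin{proposition}\label{p:nomu}
No commutative multiplication on $X$ is equivariant under a subgroup of finite
index in $\Z^3$.
\end{proposition}

\begin{proof}
Suppose that $\mu$ is one, and put $\gamma(x,y)=\mu(x,y)(xy)^{-1}$. There is an $r$
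such that, for every $n$, the symbol of $\gamma(x,y)$ at $n$ depends only on the
restrictions of $x$ and $y$ to $n+[-r,r]^3$. Since $\gamma(x,e)=\gamma(e,y)=e$,
this symbol is zero if either restriction is zero. In particular,
$\gamma(w_1,w_2)$ is tubular. Commutativity gives
$\gamma(y,x)=\gamma(x,y)\,xy(yx)^{-1}$, so by~\eqref{e:comm},
\begin{equation}\label{e:differ}
 \Phi(\gamma(w_2,w_1))=\Phi(\gamma(w_1,w_2))+2.
\end{equation}

We now turn the two walls through a right angle about the vertical axis. Let
$k=2r+1$ and
\[
 f=\begin{cases}
 [n_1>0],&n_3<-k,\\ [n_1+n_2>0],&|n_3|\leq k,\\ [n_2>0],&n_3>k,
 \end{cases}
 \qquad
 f'=\begin{cases}
 [n_2>0],&n_3<0,\\ [n_1\leq0],&n_3\geq0.
 \end{cases}
\]
Let $Q$ be a translate of $[-r,r+1]^3$ on which $\max(|n_1|,|n_2|)>4k$. Then $f$ or
$f'$ is constant on $Q$, as the following three cases show.
\begin{itemize}
\item Suppose that $n_3<0$ on $Q$ and $f'$ is not constant. Then $|n_2|\leq k$ on
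$Q$, so $n_1$ and $n_1+n_2$ have the same constant sign, and $f$ is constant.
\item Suppose that $n_3\geq0$ on $Q$ and $f'$ is not constant. Then $|n_1|\leq k$
on $Q$, so $n_2$ and $n_1+n_2$ have the same constant sign, and $f$ is constant.
\item Otherwise $|n_3|\leq k$ on $Q$. If $f$ is not constant, then
$|n_1+n_2|\leq2k$ on $Q$. So $n_1$ and $n_2$ have opposite constant signs, and $f'$
is constant.
\end{itemize}
Hence $\gamma(x_f,x_{f'})$ is tubular. It agrees with $\gamma(w_1,w_2)$ on all
sufficiently low horizontal planes and with $\gamma(w_2,w_1)$ on all sufficiently
high ones. These two points therefore have the same flux,
contradicting~\eqref{e:differ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
For $d=3$, apply Proposition~\ref{p:nomu} and~\eqref{e:mu}. For $d>3$, use the
$\Z^d$ group shift $X^{\Z^{d-3}}$. It has class $2$, and its Haar measure is again a
factor of a Bernoulli measure. The inclusion of one coordinate and the projection
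onto it are $\Z^3$-equivariant homomorphisms. So a $\Lambda$-equivariant
commutative multiplication on $X^{\Z^{d-3}}$ would induce a
$(\Lambda\cap\Z^3)$-equivariant one on $X$.
\end{proof}

\subsection{A mixing group shift on $\Z^2$}
In this subsection all coefficients lie in $\F_2$. Let $u$ and $v$ be the
horizontal and vertical shifts on $\F_2^{\Z^2}$, and put
\[
 c=1+u+u^{-1},\qquad f_+=u+cv,\qquad f=1+c(1+v+v^{-1}).
\]
Thus $f=f_+(u,v)+f_+(u^{-1},v^{-1})$. Let $Y=\ker f$.

The Laurent polynomial $f$ is irreducible. Indeed, its coefficients as a polynomial
in $v$ are coprime, so a factorization would give $w\in\F_2(u)$ with
$w+w^{-1}=(u^2+1)/(u^2+u+1)$. Then $w$ has degree $1$, so the left side has
$\F_2$-rational poles, whereas the right side has none. Hence $\widehat Y$ is a
one-dimensional domain, and every proper subgroup shift of $Y$ is finite. Since
the Newton polygon of $f$ is not a segment, $f$ divides no nonzero binomial. So $Y$
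is mixing~\cite[Section~6]{Sch}.

For $z=(z_1,z_2)$, let $\dv z=(u+1)z_1+(v+1)z_2$. Using pointwise products, define
\[
 Q(a)=a\cdot(a+f_+a),\qquad X=\{(a,z)\mid a\in Y,\ \dv z=Q(a)\}.
\]
For a monomial $g$ we have
$a'\cdot ga+a\cdot g^{-1}a'=(g+1)(a\cdot g^{-1}a')$, and $g+1$ lies in the ideal
generated by $u+1$ and $v+1$. Therefore
\[
 Q(a+a')+Q(a)+Q(a')=a\cdot fa'+\dv\beta(a,a')
\]
for some biadditive block map $\beta$. With this $\beta$, the law~\eqref{e:law}
makes $X$ a group shift.

The projection $\pi\colon X\to Y$ is onto. Its kernel consists of the points with
$a=0$ and $z=((v+1)\eta,(u+1)\eta)$, so it is a quotient of a full group shift and
is mixing. An action by automorphisms of a compact group is mixing exactly when
every nontrivial irreducible representation has finite
stabilizer~\cite[Section~1]{Sch}. This property passes to extensions, so $X$ is
mixing.

\begin{lemma}\label{l:rigid}
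Every equivariant commutative multiplication $\mu$ on $X$ satisfies
$\pi\mu(x,y)=\pi x+\pi y$.
\end{lemma}

\begin{proof}
Let $X_+$ and $Y_+$ consist of the points supported in some half-plane
$n_2\geq t$. Define $X_-$ and $Y_-$ likewise, with $n_2\leq t$.

If $a\in Y_+\cap Y_-$, then $a=c(1+v+v^{-1})a$. Working down from the top row, we
see that each row of $a$ is killed by a power of $c$. Iterating the equation then
gives $a=0$. For $x\in X_+$ and $y\in X_-$, the point $\pi\mu(x,y)+\pi x+\pi y$ is
supported in a horizontal strip, so it is zero. It remains to show that $X_+$ and
$X_-$ are dense. We treat $X_+$, the other case being the same.

Take a nonzero row killed by $c$, with zero rows below it. Since $c$ is onto on
$\F_2^\Z$, the rows above can be chosen successively so that $fa=0$. Thus $Y_+$ is
an infinite invariant subgroup of $Y$, and it is dense.

Given $(a,z)\in X$ and a square $D$, choose $a'\in Y_+$ agreeing with $a$ on a much
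larger square. Solving $(u+1)z'_1=Q(a')$ row by row, with $z'_2=0$, gives
$(a',z')\in X_+$. The field $z+z'$ has zero divergence on a square around $D$. So it
agrees on $D$ with $((v+1)\eta,(u+1)\eta)$ for some finitely supported $\eta$.
Adding the latter field to $z'$ gives a point of $X_+$ that agrees with $(a,z)$ on
$D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mixing}]
Suppose that $X$ is conjugate to an abelian group shift, and let $\mu$ be as
in~\eqref{e:mu}. The indicator function $a$ of the even rows satisfies $fa=0$ and
$Q(a)=a\cdot va=0$. So $x=(a,0)$ lies in $X$, and it is fixed by $u$ and $v^2$. By
commutativity, $\mu(x,vx)=(a',z')$ is fixed by $u$ and $v$. Hence $z'$ is constant
and $\dv z'=0$. By Lemma~\ref{l:rigid}, $a'=a+va$ is the constant function $1$. This
gives $\dv z'=Q(1)=1$, a contradiction.
\end{proof}

\end{document}
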